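\documentclass[11pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Age}{Age}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\Sq}{Sq}
\DeclareMathOperator{\id}{id}
\newcommand{\bN}{\mathbf N}
\newcommand{\bZ}{\mathbf Z}
\newcommand{\bF}{\mathbf F}
\newcommand{\cK}{\mathcal K}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\gen}[1]{\langle #1\rangle}

\newtheorem*{mainthm}{Main Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\newtheorem*{clm}{Claim}
\theoremstyle{definition}
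\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title{Infinite inner ultrahomogeneous groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{20A15, 20F50, 20E32, 20F67, 03C15, 03C45}
\keywords{inner ultrahomogeneity, Hall's universal group, locally finite simple group, straight maximality, ample generic automorphisms}

\begin{document}

\begin{abstract}
A group is inner ultrahomogeneous if each isomorphism between its finitely generated subgroups is induced by conjugation. We prove that $S_1$, $S_2$ and $S_3$ are the only such groups of finite exponent, that all the others interpret true arithmetic and are therefore straightly maximal, and that the infinite locally finite ones are simple. We construct continuum many countable locally finite examples besides Hall's universal group, as well as an infinite $2$-generated example, which has no generic automorphism. These results answer four questions of Rzepecki.
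\end{abstract}

\maketitle

\section{Introduction}

In \cite{Hal59}, Hall constructed a countable locally finite group which contains all finite groups and in which each isomorphism between finite subgroups is induced by conjugation. Rzepecki \cite{Rze24} called a group \emph{inner ultrahomogeneous} if the same holds for all isomorphisms between finitely generated subgroups. Existentially closed groups have this property. The finite groups which have it are $S_1$, $S_2$ and $S_3$, by a theorem of Nomura \cite{Nom78}.

The Main Theorem of \cite{Rze24} derives many algebraic and model-theoretic properties from inner ultrahomogeneity, mostly under additional hypotheses. The model-theoretic wildness results need infinite exponent, which is shown to follow from the presence of an abelian subgroup with $2^{100}$ elements. Straight maximality is obtained when all finite orders occur, and simplicity of a torsion group when it contains all finite groups. Four questions are left open there. Is there an infinite example of finite exponent? Can a torsion-free example be straightly maximal? Is there an infinite torsion example which is not an existentially closed locally finite group? Do all countable existentially closed groups have ample generic automorphisms?

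We show that the answers are no, yes (always), yes and yes. We also remove several of the additional hypotheses, and show that some others cannot be removed.

\begin{mainthm}
Let $\Gamma$ be an inner ultrahomogeneous group other than $S_1$, $S_2$, $S_3$.
\begin{enumerate}
\item\label{it:exp} $\Gamma$ has infinite exponent. Thus it contains either all countable torsion abelian groups or all countable torsion-free abelian groups.
\item\label{it:arith} $\Gamma$ interprets $(\bN,+,\cdot)$ without parameters. In particular, its theory is undecidable and straightly maximal.
\item\label{it:simple} If $\Gamma$ is locally finite, then it is simple.
\item\label{it:ample} If $\Gamma$ is countable and not torsion, then it has ample generic automorphisms if and only if $\Age(\Gamma)$ is closed under $\times\bZ$. All countable existentially closed groups satisfy this condition.
\end{enumerate}
Furthermore:
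\begin{enumerate}
\setcounter{enumi}{4}
\item\label{it:many} There are $2^{\aleph_0}$ countable locally finite inner ultrahomogeneous groups, no two of them elementarily equivalent. Given finitely many non-solvable finite groups, there is an infinite locally finite inner ultrahomogeneous group containing none of them.
\item\label{it:fg} Every countable torsion-free group embeds into an infinite $2$-generated torsion-free inner ultrahomogeneous group. The latter has no generic automorphism.
\item\label{it:counter} Among infinite inner ultrahomogeneous groups with trivial centre, there is one with a nontrivial abelian normal subgroup, and one with a finitely generated subgroup different from its double centraliser.
\end{enumerate}
\end{mainthm}
\begin{proof}
\eqref{it:exp} is Theorem~\ref{thm:exp} together with Fact~\ref{fct:rz}(a). \eqref{it:arith} is Theorem~\ref{thm:arith} and Corollary~\ref{cor:max}. \eqref{it:simple} is Theorem~\ref{thm:simple}. \eqref{it:ample} is Theorem~\ref{thm:ample} and Corollary~\ref{cor:ec}. \eqref{it:many} is Example~\ref{ex:many}, \eqref{it:fg} is Example~\ref{ex:fg}, and \eqref{it:counter} is given by Examples~\ref{ex:abelian} and~\ref{ex:double}.
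\end{proof}

By \eqref{it:exp} and \eqref{it:arith}, items (7) and (9) of the Main Theorem of \cite{Rze24} apply to every infinite inner ultrahomogeneous group, and the bound $2^{100}$ in its item (6) drops to the optimal value $4$. By \eqref{it:fg} and \eqref{it:counter}, its items (2), (3) and (8) fail without their hypotheses, even for centreless groups. Item \eqref{it:many} shows that \eqref{it:simple} covers many groups to which the earlier criterion for simplicity does not apply. Unlike that criterion, it gives no uniform bound. We do not know whether it extends to all torsion groups.

For existentially closed groups and existentially closed torsion-free groups, interpretations of arithmetic were already known; see the account of the work of Belyaev and Taitslin in \cite[Section 7]{KMS21}. The ``if'' in \eqref{it:ample} is from \cite{Rze24}. The proof of \eqref{it:many} rests on a fixed point theorem of Zalesskii and Mel'nikov \cite{ZM89}, which Harpaz \cite{Har13} applied in a similar way to covers of finite graphs. The construction for \eqref{it:fg} follows Osin's construction of groups with two conjugacy classes \cite{Osi10}. The idea of destroying outer automorphisms during such a construction appears in the work of Minasyan \cite{Min09}.

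\subsection*{Structure}
Section~\ref{sec:prelim} collects the results that we quote. Section~\ref{sec:group} treats the exponent, normal subgroups and cyclic subgroups. Section~\ref{sec:mt} contains the interpretation of arithmetic, and Section~\ref{sec:ample} the criterion for ample generic automorphisms. The examples are constructed in Section~\ref{sec:examples}, which ends with the remaining questions.

\section{Preliminaries}\label{sec:prelim}

\subsection{Some conventions and notation}
We write $g^h=h^{-1}gh$. The centraliser of $A$ is $C(A)$, and $C^2(A)=C(C(A))$. The \emph{age} $\Age(G)$ is the class of finitely generated groups embeddable in $G$. It is \emph{closed under $\times\bZ$} if it contains $A\times\bZ$ whenever it contains $A$. The letter $\Gamma$ always denotes an inner ultrahomogeneous group.

\subsection{Inner ultrahomogeneity}
We will use three immediate consequences of the definition without comment. Two elements of $\Gamma$ are conjugate exactly when they have the same order. If $A\leq\Gamma$ is finitely generated and $A\leq B\in\Age(\Gamma)$, then $B$ embeds into $\Gamma$ over $A$. If $\Gamma$ is torsion, then an automorphism of $p$-power order of a finite subgroup is induced by a $p$-element: take the $p$-part of any element inducing it.

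A class $\cK$ of groups has \emph{inner EPPA} if each isomorphism between finitely generated subgroups of a member of $\cK$ is induced by conjugation in some larger member of $\cK$.

\begin{fact}\label{fct:rz}
\leavevmode
\begin{enumerate}
\item[(a)] Suppose $\Gamma$ has infinite exponent. If it is torsion, it contains all countable torsion abelian groups. Otherwise, it contains all countable torsion-free abelian groups.
\item[(b)] If $\Gamma$ is countable and $\Age(\Gamma)$ is closed under $\times\bZ$, then $\Gamma$ has ample generic automorphisms.
\item[(c)] A Fra\"iss\'e class of groups with inner EPPA has an inner ultrahomogeneous limit.
\item[(d)] Each countable torsion-free group embeds into a countable torsion-free inner ultrahomogeneous group.
\end{enumerate}
\end{fact}
\begin{proof}
See \cite{Rze24}: items (7) and (3) of the Main Theorem, and Sections 3 and 7, respectively.
\end{proof}

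\subsection{Finite groups}

\begin{fact}\label{fct:finite}
Let $P$ be a finite $p$-group.
\begin{enumerate}
\item[(a)] If $|P|>p$, then $P$ has a non-inner automorphism of $p$-power order.
\item[(b)] Let $p^n>2$, and let $E$ be maximal among the abelian normal subgroups of $P$ of exponent dividing $p^n$. Then $E$ contains all elements of $C_P(E)$ of order dividing $p^n$.
\item[(c)] If $p$ is odd, then an automorphism of $P$ of order prime to $p$ which fixes all elements of order $p$ is trivial.
\item[(d)] If $G$ is a finite group in which every $p'$-element normalising a $p$-subgroup centralises it, then the $p'$-elements of $G$ form a subgroup.
\end{enumerate}
\end{fact}
\begin{proof}
(a) is Gasch\"utz's theorem \cite{Gas66}, the abelian case being easy. (b) is Alperin's theorem \cite[III.12.1]{Hup67}. (c) is \cite[Theorem 5.3.10]{Gor68}, and (d) is Frobenius' normal complement theorem \cite[Theorem 7.4.5]{Gor68}.
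\end{proof}

\subsection{Profinite trees}

\begin{fact}\label{fct:zm}
Let $X_0\leftarrow X_1\leftarrow\cdots$ be a tower of coverings of finite connected oriented graphs with $\varprojlim H_1(X_n;\bZ/m\bZ)=0$ for all $m\geq1$. A finite group acting compatibly on all the $X_n$ fixes a vertex of $X_0$.
\end{fact}
\begin{proof}
The hypothesis says that $\varprojlim X_n$ is a profinite tree. A finite group acting on a profinite tree fixes a vertex by \cite{ZM89}; see also \cite[Theorem 4.1.8]{Rib17}.
\end{proof}

\subsection{Relatively hyperbolic groups}
This material is used only in Section~\ref{ssec:fg}. Let $G$ be a torsion-free group, hyperbolic relative to a finite family $\cH$ of subgroups in the sense of \cite{Osi06}. Neither $G$ nor the members of $\cH$ need to be finitely generated. A nonidentity element is \emph{loxodromic} if it is not conjugate into a member of $\cH$. Two elements are \emph{commensurable} if they have conjugate nonzero powers. A subgroup is \emph{suitable} if it contains two non-commensurable loxodromic elements. For torsion-free $G$, this agrees with the definition in \cite{Osi10}.

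\begin{fact}\label{fct:rh}
Let $G$ and $\cH$ be as above.
\begin{enumerate}
\item[(a)] If $H,H'\in\cH$ and $H^g\cap H'\neq 1$, then $H=H'$ and $g\in H$.
\item[(b)] A loxodromic $g$ lies in a unique maximal cyclic subgroup $E(g)$, and $G$ is hyperbolic relative to $\cH\cup\{E(g)\}$. Deleting a cyclic member of $\cH$ also preserves relative hyperbolicity.
\item[(c)] If $\iota$ embeds a cyclic $K\in\cH$ into another member of $\cH$, then the HNN-extension $G*_\iota$ is torsion-free and hyperbolic relative to $\cH\setminus\{K\}$.
\item[(d)] A subgroup is suitable if and only if it is neither cyclic nor conjugate into a member of $\cH$.
\item[(e)] If $S$ is suitable and $Y\subseteq G$ is finite, there is an epimorphism $\eta$ from $G$ onto a torsion-free group hyperbolic relative to $\eta(\cH)$ such that $\eta$ is injective on $\bigcup\cH$, $\eta(S)$ is suitable and $\eta(Y)\subseteq\eta(S)$.
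\item[(f)] If $S$ is suitable, $\varphi\in\Aut(S)$, and every loxodromic $h\in S$ is commensurable with $\varphi(h)$ in $G$, then $\varphi$ is induced by conjugation in $G$.
\end{enumerate}
\end{fact}
\begin{proof}
(a) is \cite[Lemma 2.2]{MO10}. (b) is \cite[Theorem 2.1]{Osi10} and \cite[Theorem 2.40]{Osi06}. (c) and (e) are \cite[Theorems 2.5 and 2.4]{Osi10}. For (d), a subgroup not conjugate into a member of $\cH$ contains a loxodromic element by \cite[Lemma 3.4]{MO10}. If it is not cyclic, it contains a second, non-commensurable one by \cite[Lemma 4.3]{MO10}. Finally, (f) is \cite[Theorem 7.1]{AMS16} for the action on the relative Cayley graph; the finite subgroup occurring in that theorem is trivial here.
\end{proof}

By (a) and (b), a loxodromic element is never conjugate to its square.

\section{Group-theoretic properties}\label{sec:group}

\subsection{Groups of finite exponent}

\begin{lemma}\label{lem:four}
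If $\Gamma$ is torsion and has a subgroup of order $4$, then it has infinite exponent.
\end{lemma}
\begin{proof}
Let $P\leq\Gamma$ be a finite $2$-group with $|P|\geq4$. By Fact~\ref{fct:finite}(a), some $2$-element $g$ induces a non-inner automorphism of $P$. Then $P\gen g$ is a finite $2$-group larger than $P$. So $\Gamma$ has arbitrarily large finite $2$-subgroups.

A maximal abelian normal subgroup $A$ of a finite $2$-group $P$ is self-centralising, so $|P|\leq|A|\cdot|\Aut(A)|$. Hence $\Gamma$ has arbitrarily large finite abelian $2$-subgroups. If their exponents are unbounded, we are done. Otherwise $\Gamma$ contains $(\bZ/2\bZ)^n$ for all $n$, and an element cyclically permuting a basis has order divisible by $n$.
\end{proof}

The remaining case reduces to the classical situation of a self-centralising involution.

\begin{lemma}\label{lem:nofour}
If $\Gamma$ is torsion and has no subgroup of order $4$, then it is $S_1$, $S_2$ or $S_3$.
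\end{lemma}
\begin{proof}
Assume $\Gamma\neq1$. An element of order greater than $2$ is inverted by a $2$-element, so $\Gamma$ has an involution. Let $t$ be any involution. The only $2$-elements in $C(t)$ are $1$ and $t$. If $x\in C(t)$ has odd order, then the automorphism of $\gen t\times\gen x$ fixing $t$ and inverting $x$ is induced by one of them, so $x=1$. Therefore $C(t)=\gen t$.

A product of two involutions has odd order, since the dihedral group they generate has no subgroup of order $4$. So for each $g\in\Gamma$ there is an involution $s\in\gen{t,t^g}$ with $t^{gs}=t$. Then $gs\in\gen t$, that is, $g=s$ or $g=ts$.

Consequently, each element which is not an involution has odd order, is a product of two involutions, and is inverted by $t$. As $t$ was arbitrary, these elements commute with one another. They thus form an abelian subgroup $A$, and $\Gamma=A\cup At$. Every element of $\Gamma$ acts on $A$ as the identity or as inversion, so each finite subgroup of $A$ has at most two automorphisms. Since it has odd order, that order is $1$ or $3$. Hence $|A|\in\{1,3\}$, and $\Gamma$ is $S_2$ or $S_3$.
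\end{proof}

\begin{theorem}\label{thm:exp}
The following are equivalent:
\begin{enumerate}
\item $\Gamma$ has finite exponent,
\item all abelian subgroups of $\Gamma$ have fewer than $4$ elements,
\item $\Gamma$ is $S_1$, $S_2$ or $S_3$.
\end{enumerate}
\end{theorem}
\begin{proof}
Lemmas~\ref{lem:four} and~\ref{lem:nofour} give (1)$\Rightarrow$(3), and (3)$\Rightarrow$(2)$\Rightarrow$(1) is clear.
\end{proof}

\subsection{Normal subgroups}
Throughout this subsection, $\Gamma$ is infinite and locally finite. By Theorem~\ref{thm:exp} and Fact~\ref{fct:rz}(a), it contains all finite abelian groups. We first show that proper normal subgroups are close to being locally nilpotent, and then rule out normal $p$-subgroups.

\begin{lemma}\label{lem:cent}
Let $P\leq\Gamma$ be a finite $p$-group and let $k\geq1$. Then $C(P)$ contains a copy of $(\bZ/p\bZ)^k$ and a copy of $\bZ/p^k\bZ$, each meeting $P$ trivially.
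\end{lemma}
\begin{proof}
Take a finite subgroup containing $P$ and a large elementary abelian $p$-group. It has a Sylow subgroup $R\geq P$, and $R$ contains a conjugate $D$ of that elementary abelian group. Let $E\unlhd R$ be as in Fact~\ref{fct:finite}(b) with $n=2$. Then $|D|\leq|E|\cdot|\Aut(E)|$. So $E$ is large, and so is $W=\{e\in E\mid e^p=1\}$. The $\bF_p[P]$-module $W$ embeds into a free module of rank $\dim C_W(P)$, whence $\dim C_W(P)\geq\dim W/|P|$. A complement to $P\cap C_W(P)$ in $C_W(P)$ proves the first assertion.

For the second, put $P_0=P$. Given a finite $p$-group $P_{i-1}$, choose an elementary abelian $p$-group $W_i\leq C(P_{i-1})$ which meets $P_{i-1}$ trivially and has an automorphism of order $p^k$. Choose a $p$-element $y_i\in C(P_{i-1})$ inducing this automorphism, and put $P_i=P_{i-1}W_i\gen{y_i}$. The abelian group $\gen{y_1,\ldots,y_n}$ acts on $W_1\times\cdots\times W_n$ with image $(\bZ/p^k\bZ)^n$, so it also has a subgroup of this form. If $p^n>|P|$, one of the $n$ cyclic factors of that subgroup meets $P$ trivially.
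\end{proof}

\begin{lemma}\label{lem:scalar}
Let $N$ be a proper normal subgroup of $\Gamma$, and suppose that $g\in N$ normalises a finite elementary abelian $p$-subgroup $M$ of $\Gamma$.
\begin{enumerate}
\item[(a)] If the rank of $M$ exceeds a bound depending only on $N$, then $g$ acts on $M$ as a scalar.
\item[(b)] If $g$ is a $p$-element, then it centralises $M$.
\end{enumerate}
\end{lemma}
\begin{proof}
For some $m\geq2$, no element of $N$ has order $m$. Suppose $M$ has rank at least $2m$. All of $\GL(M)$ is induced by conjugation, so the automorphisms induced by $N$ form a normal subgroup of $\GL(M)$. This subgroup does not contain $\SL(M)$, which has an element of order $m$. Hence it is central, which proves (a).

For (b), take a large elementary abelian $p$-group $W$ given by Lemma~\ref{lem:cent} for $P=M\gen g$, and apply (a) to $M\times W$.
\end{proof}

\begin{lemma}\label{lem:complement}
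If $N$ is a proper normal subgroup of $\Gamma$ and $q$ is an odd prime, then the $q'$-elements of $N$ form a subgroup.
\end{lemma}
\begin{proof}
If not, Fact~\ref{fct:finite}(d) gives a finite $q$-group $Q\leq N$ and a $q'$-element $g\in N$ which normalises $Q$ without centralising it. In particular, $N$ contains all elements of order $q$. Take a large elementary abelian $q$-group $E\leq C(Q)$ and put $G=\gen{Q,g,E}\leq N$. Let $R\geq QE$ be a Sylow $q$-subgroup of $QC_G(Q)\unlhd G$. By the Frattini argument, some $h\in N_G(R)$ induces the same outer automorphism of $Q$ as $g$. This outer automorphism is nontrivial and of order prime to $q$, so we may take $h$ to be a $q'$-element. It does not centralise $R$.

By Lemma~\ref{lem:scalar}(b), a maximal elementary abelian normal subgroup $W$ of $R$ is central in $R$. By Fact~\ref{fct:finite}(b), it therefore contains all elements of $R$ of order $q$. In particular, $W\geq E$ is large and normalised by $h$. By Fact~\ref{fct:finite}(c) and Lemma~\ref{lem:scalar}(a), $h$ acts on $W$ as a scalar different from $1$.

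An automorphism of $W$ of order $q$ now extends to an automorphism of $W\rtimes\gen h$ fixing $h$. This is induced by a $q$-element; let $e$ be a power of that element of order $q$. Then $e\in N$, so $e$ centralises $W$ by Lemma~\ref{lem:scalar}(b). As $e$ commutes with $h$, it is not in $W$. Thus $h$ acts on $W\times\gen e$, but not as a scalar, contradicting Lemma~\ref{lem:scalar}(a).
\end{proof}

The next lemma is standard.

\begin{lemma}\label{lem:chief}
If $R$ is a normal $p$-subgroup of $\Gamma$ and $L/K$ is a chief factor of $\Gamma$ with $L\leq R$, then $R$ centralises $L/K$. In particular, $L/K$ is elementary abelian.
\end{lemma}
\begin{proof}
Work modulo $K$, and suppose that $c=[a,b]\neq1$ with $a\in L$ and $b\in R$. The conjugates of $c$ generate $L$, so there is a finite subgroup $H\ni a,b$ such that $a\in D:=\gen{c^H}$. Then $c\in[D,R\cap H]\unlhd H$, so $D=[D,R\cap H]$. This is impossible for a nontrivial normal subgroup $D$ of the finite $p$-group $R\cap H$.
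\end{proof}

\begin{theorem}\label{thm:simple}
Every infinite locally finite inner ultrahomogeneous group is simple.
\end{theorem}
\begin{proof}
Suppose $\Gamma$ is not simple. If a proper normal subgroup contains an involution, put $p=2$. Otherwise, let $p$ be any prime which is the order of an element of a proper normal subgroup. In either case, Lemma~\ref{lem:complement} shows that the $p$-elements of each proper normal subgroup form a subgroup. So the elements of order $p$ generate a $p$-group $V$. It is minimal normal, hence elementary abelian by Lemma~\ref{lem:chief}.

Put $\Omega_j=\{g\in\Gamma\mid g^{p^j}=1\}$. Some $p$-element acts nontrivially on $V$, because $V$ contains $(\bZ/p\bZ)^2$. Hence the $p$-elements of $C(V)$ form a normal subgroup $R$, and $R=\Omega_c$ for some finite $c\geq1$. Each normal subgroup of $\Gamma$ inside $R$ is one of $\Omega_0,\ldots,\Omega_c$, and the chief factors among them have exponent $p$. It follows that all of $\Omega_0,\ldots,\Omega_c$ are subgroups and that each $V_j=\Omega_j/\Omega_{j-1}$ is a chief factor. We write $V_j$ additively, as an $\bF_p[\Gamma/R]$-module, and use a bar for images in $V_j$. Thus $V_1=V$.

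For $2\leq j\leq c$ and $a,b\in\Omega_j$, Lemma~\ref{lem:chief} gives
\[
(ab)^p\equiv a^pb^p[b,a]^{p(p-1)/2}\pmod{\Omega_{j-2}}.
\]
Taking $b\in\Omega_{j-1}$, we see that raising to the $p$-th power induces a map $V_j\to V_{j-1}$. So $g\mapsto g^{p^{j-1}}$ induces a $\Gamma$-equivariant map $\pi_j\colon V_j\to V$. It is onto and sends nonzero elements to nonzero elements. For odd $p$ it is additive, hence an isomorphism.

Fix $x$ of order $p^{c+1}$, and put $z=x^p$. Our aim is to show that
\begin{equation}\label{eq:norm}
\bar z\in(x-1)^{p-1}V_c=(1+x+\cdots+x^{p-1})V_c.
\end{equation}
This will give $y\in R$ such that $(xy)^p=z\,y^{x^{p-1}}\cdots y^xy$ lies in $\Omega_{c-1}$. Then $xy\in\Omega_c=R$, so $x\in R$, a contradiction.

For $1\leq j\leq c$, let $L_j=\Omega_j\cap C(z)$, let $W_j$ be the image of $L_j$ in $V_j$, and let $z_j=z^{p^{c-j}}\in L_j$. Note that $W_1=V$.

\begin{clm}
Suppose that every $x$-fixed element of $W_j$ has a representative in $L_j\cap C(x)$. Let $d$ be least such that $(x-1)^dW_j=0$. Then $U:=(x-1)^{d-1}W_j$ is the set of all $x$-fixed elements of $W_j$.
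\end{clm}

First we show that $U\not\subseteq\gen{\bar z_j}$. Take $v\in L_j$ with $(x-1)^{d-1}\bar v\neq0$, and represent this element by some $u$ in the finite $p$-group $P=\gen{x,v}$. By Lemma~\ref{lem:cent}, there is a $y\in C(P)$ of order $p^{c+1}$ with $\gen y\cap P=1$. Put $x'=xy$, and define $z'$, $z_j'$ and $U'$ from $x'$ in the same way. Since $x'$ has order $p^{c+1}$, it is conjugate to $x$. Also, $v$ commutes with $z'$ and $x'$ acts on $P$ as $x$ does, so $\bar u\in U'$. For $0<i<p$, the component of $u(z_j')^{-i}\in P\times\gen y$ in $\gen y$ has order $p^j$. Thus $\bar u\notin\gen{\bar z'_j}$. Conjugating $x'$ to $x$ gives the assertion.

Now let $u\in L_j\cap C(x)$ with $\bar u\notin\gen{\bar z_j}$. Then $u$ has order $p^j$, and $\gen u\cap\gen x=1$, since otherwise $uz_j^{-i}\in\Omega_{j-1}$ for some $i$. So any two such elements $u$ are conjugate under $C(x)$. As $U$ is $C(x)$-invariant, it contains all fixed elements of $W_j$ outside $\gen{\bar z_j}$. It also contains their differences, which proves the Claim.

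\smallskip
\emph{Case $p=2$.} We show by induction on $j$ that every fixed element of $W_j$ lies in $(x-1)W_j$. For $j=c$, this yields \eqref{eq:norm}.

Suppose $u\in L_j$ and $w=u^{-1}u^x\in L_i$, where $1\leq i<j$. Since $x^2$ centralises $u$, we have $w^x=w^{-1}$, so $\bar w\in W_i$ is fixed. By induction, $\bar w=(x-1)\bar v$ for some $v\in L_i$. Then $(uv)^{-1}(uv)^x=v^{-1}wv^x\in\Omega_{i-1}$. Repeating this correction verifies the hypothesis of the Claim.

For each $m\in V$, the group $\gen{z,m}$ lies in a copy of $(\bZ/2^c\bZ)^2$, so $\pi_j(W_j)=V$. As $x$ acts nontrivially on $V$, it acts nontrivially on $W_j$. So the Claim applies with $d=2$, completing the induction.

\smallskip
\emph{Case $p$ odd.} The Claim for $j=1$ says that $(x-1)^{d-1}V=C_V(x)$, where $2\leq d\leq p$ is least with $(x-1)^dV=0$. If $d=p$, the isomorphism $\pi_c$ gives \eqref{eq:norm}. Suppose then that $d<p$.

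Let $P\leq\Gamma$ be any finite $p$-group. The elements of order $p$ in $P/(P\cap R)$ are the images of the conjugates of $x$ lying in $P$. Let $\alpha,\beta$ be two commuting elements of this kind, viewed as operators on $V$. In the commutative algebra they generate, let $I$ be the nilpotent ideal generated by $s=\alpha-1$ and $t=\beta-1$. For each $\lambda\in\bF_p$, we have $(\alpha\beta^\lambda-1)^d=0$, so $(s+\lambda t)^d\in I^{d+1}$. Since $d<p$, a Vandermonde argument shows that all $s^it^{d-i}$ lie in $I^{d+1}$. Thus $I^d=I^{d+1}$, and so $I^d=0$. In particular, $\beta$ fixes $s^{d-1}V=C_V(\alpha)$ pointwise. By symmetry, $C_V(\alpha)=C_V(\beta)$. Taking $\beta$ central in $P/(P\cap R)$, we conclude that all conjugates of $x$ in $P$ have the same fixed points in $V$.

Choose $v\in V$ such that $u=(x-1)v$ is nonzero and fixed by $x$. By Lemma~\ref{lem:cent}, there is a $u'\in C_V(x)\setminus\gen u$. The group $M=\gen{u,v,u'}$ has rank $3$ and is normalised by $x$. Conjugating $x$ by an element which fixes $u$ and swaps $v$ with $u'$, we obtain $x'$ which fixes $u,v$ and sends $u'$ to $u'+u$. The finite group $G=\gen{x,x'}$ acts on $M$ as a $p$-group. So if $P\ni x$ is a Sylow $p$-subgroup of $G$, then $G=C_G(M)P$, and some $C_G(M)$-conjugate of $x'$ lies in $P$. This conjugate moves $u'$, whereas $x$ fixes it. This contradicts the previous paragraph.
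\end{proof}

\subsection{The definability of cyclic subgroups}
Now $\Gamma$ is again arbitrary. Put $\Sq(g)=\{h^2\mid h\in C^2(g)\}$. The case of odd order in the next proposition is from \cite[Section 5]{Rze24}, as is the argument given for $C(k)\neq C(k^n)$.

\begin{proposition}\label{prop:sq}
If $g\in\Gamma$ has odd or infinite order, then $\Sq(g)=\gen{g^2}$. If $g$ has finite even order, then $g\notin\Sq(g)$.
\end{proposition}
\begin{proof}
Clearly $\gen{g^2}\subseteq\Sq(g)$. Let $h\in C^2(g)$ and $B=\gen{g,h}$. Then $B$ is abelian and contained in $C^2(g)$. By inner ultrahomogeneity,
\begin{equation}\label{eq:rigid}
\text{if $g\in B_0\leq B$, then no nontrivial automorphism of $B_0$ fixes $g$.}
\end{equation}
In particular, if $t\in B$ and $\gen t\cap\gen g=1$, then $t^2=1$, because we can invert $t$ and fix $g$.

Suppose $g$ has odd order. Then $B$ has no element of infinite order or of order $4$, so $B_0=\gen{g,h^2}$ has odd order. If $B_0\neq\gen g$, there is an endomorphism $f$ of $B_0$ which kills $g$ and has image of odd prime order. One of $\id\pm f$ is injective on that image, and is then an automorphism contradicting \eqref{eq:rigid}. So $h^2\in\gen g=\gen{g^2}$.

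Suppose $g$ has infinite order. Then $B$ has torsion-free rank $1$, so $B=\gen k\times T$ with $k$ of infinite order and $T$ of exponent at most $2$. Write $g=k^nt$, where $t\in T$ and, without loss of generality, $n\geq1$. If $n$ is even and $t\neq1$, the automorphism sending $k$ to $kt$ and fixing $T$ contradicts \eqref{eq:rigid}. Otherwise, replacing $k$ by $kt$, we may assume that $g=k^n$. Since $k\in C^2(g)$, we have $C(k^n)=C(k)$.

This forces $n=1$. Indeed, $\Gamma$ contains a free abelian group with basis $e_0,\ldots,e_n$, and some $k'$ conjugates $e_0$ to $e_0^2$ while cyclically permuting $e_1,\ldots,e_n$. Then $k'$ has infinite order, so it is conjugate to $k$, and $e_1\in C((k')^n)\setminus C(k')$ if $n>1$. Thus $B=\gen g\times T$ and $h^2\in\gen{g^2}$.

Finally, if $g=h^2$ has finite even order $n$, then $h$ has order $2n$, and the automorphism $h\mapsto h^{n+1}$ contradicts \eqref{eq:rigid}.
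\end{proof}

\begin{corollary}\label{cor:orders}
An element $g$ has finite odd order if and only if $g\in\Sq(g)$. It has infinite order if and only if $g\notin\Sq(g)$ and $g$ is conjugate to $g^2$. In particular, both properties are first-order.\qed
\end{corollary}

\section{Model-theoretic properties}\label{sec:mt}

\subsection{Arithmetic}

\begin{theorem}\label{thm:arith}
Every infinite inner ultrahomogeneous group interprets $(\bN,+,\cdot)$ without parameters.
\end{theorem}
\begin{proof}
Suppose first that $\Gamma$ is not torsion. By Proposition~\ref{prop:sq} and Corollary~\ref{cor:orders}, the pairs $(g,g^{2m})$ with $g$ of infinite order and $m\in\bZ$ form a definable set. Let such a pair represent $m$. Two pairs represent the same integer exactly when they are conjugate, so it suffices to define the operations on pairs with a common first coordinate $g$. Let $u=g^{2m}$ and $v=g^{2n}$. Then $uv=g^{2(m+n)}$. If $m\neq0$, there is an $x$ with $(g^2)^x=u$, and every such $x$ satisfies $v^x=g^{2mn}$. This interprets the ring $\bZ$, in which $\bN$ is the set of sums of four squares.

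Now suppose that $\Gamma$ is torsion. By Theorem~\ref{thm:exp} and Fact~\ref{fct:rz}(a), it contains $(\bZ/2\bZ)^n$ for all $n$. Call a finite subset of $\Gamma$ \emph{independent} if it is a basis of an elementary abelian $2$-group. Independent sets can be extended to arbitrarily large ones, and each bijection between two of them is induced by conjugation. For $v,c,d\in\Gamma$ with $c$ of odd order, put
\[
X(v,c,d)=\{v^h\mid h\in\Sq(c)\}\cap C(d).
\]
This is a definable family of finite sets.

Every independent set $X$ occurs in this family. To see this, extend $X$ to an independent set $Y$ of odd size with $|Y\setminus X|\geq2$, and pick $v\in Y$. Let $c$ permute $Y$ in a single cycle. Replacing $c$ by a suitable $c^{2^k}$, we may assume that it has odd order. Let $d$ fix $X$ pointwise and permute $Y\setminus X$ in a single cycle. Then $X=X(v,c,d)$.

A finite set $X$ of commuting involutions is independent if and only if $x\notin C^2(X\setminus\{x\})$ for all $x\in X$. Indeed, $C^2(X\setminus\{x\})$ contains $\gen{X\setminus\{x\}}$. Conversely, if $X$ is independent, we can extend it by an element $y$ and swap $x$ with $y$, fixing the rest. So the triples coding independent sets form a definable set.

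Let an independent set represent its cardinality. Then $|X|=|Y|$ if and only if $X$ and $Y$ are conjugate. Next, $|Z|=|X|+|Y|$ if and only if $Z$ is the disjoint union of a conjugate of $X$ and a conjugate of $Y$. For multiplication, replace $X,Y,Z$ by pairwise disjoint conjugates with independent union, so that the product set $XY$ has $|X||Y|$ elements. Then $|Z|=|X||Y|$ if and only if, for some $g\in\Gamma$, the map $z\mapsto zz^g$ is a bijection from $Z$ onto $XY$. For the nontrivial direction, let $f\colon Z\to XY$ be a bijection. The map fixing $X\cup Y$ and sending each $z\in Z$ to $zf(z)$ extends to an automorphism of $\gen{X,Y,Z}$, and we take $g$ inducing it. All these conditions are first-order.
\end{proof}

\subsection{Straight maximality}
A theory is \emph{straightly maximal} if and only if there is a formula $\varphi(\bar x,\bar y)$ such that, for each $n$, some $n$ disjoint nonempty sets and all their unions are defined by instances of $\varphi$; see \cite[Section 5]{Rze24}.

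\begin{corollary}\label{cor:max}
The theory of any infinite inner ultrahomogeneous group is undecidable and straightly maximal.
\end{corollary}
\begin{proof}
Undecidability is inherited from arithmetic. For $\varphi$, take the translation of ``$x$ is a prime dividing $y$'' under the interpretation.
\end{proof}

\section{Ample generic automorphisms}\label{sec:ample}

A countable group $\Gamma$ has \emph{ample generic automorphisms} if, for each $n$, the diagonal conjugation action of $\Aut(\Gamma)$ on $\Aut(\Gamma)^n$ has a comeagre orbit, in the topology of pointwise convergence. Outside the torsion case, the sufficient condition in Fact~\ref{fct:rz}(b) is also necessary.

\begin{theorem}\label{thm:ample}
If $\Gamma$ is countable and not torsion, the following are equivalent:
\begin{enumerate}
\item $\Gamma$ has ample generic automorphisms,
\item $\Aut(\Gamma)^2$ has a dense diagonal conjugacy class,
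\item $\Age(\Gamma)$ is closed under $\times\bZ$.
\end{enumerate}
\end{theorem}
\begin{proof}
Only (2)$\Rightarrow$(3) needs a proof. Let $A\leq\Gamma$ be finitely generated. Take $B\leq\Gamma$ isomorphic to $\bZ^2$, and $\sigma_1,\sigma_2\in\Aut(B)$ generating a free group of rank $2$. The pairs of automorphisms fixing $A$ pointwise form a nonempty open set, and so do the pairs extending $(\sigma_1,\sigma_2)$. The dense class meets both sets. Hence there are automorphisms $\alpha_1,\alpha_2$ which fix $A$ pointwise and act on some copy $B'$ of $B$ as free generators of a free group.

Choose $g_i\in\Gamma$ inducing $\alpha_i$ on $\gen{A,B'}$. Then $F=\gen{g_1,g_2}$ is free of rank $2$ and centralises $A$. So $A\cap F\leq Z(F)=1$, and $\Gamma$ contains $A\times F$.
\end{proof}

\begin{corollary}\label{cor:ec}
If $\Gamma$ is countable and existentially closed among all groups, or among torsion-free groups, then $\Age(\Gamma)$ is closed under $\times\bZ$. Hence $\Gamma$ has ample generic automorphisms.
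\end{corollary}
\begin{proof}
Such groups are inner ultrahomogeneous, as HNN-extensions show. Let $S$ be an infinite, finitely presented, torsion-free simple group \cite{BM00}, and let $A\leq\Gamma$ be finitely generated. The existence of a nontrivial homomorphism $S\to C(A)$ is an existential statement which holds in $\Gamma\times S$, hence in $\Gamma$. The image is a copy of $S$ meeting $A$ in a central, hence trivial, subgroup. So $A\times\bZ\in\Age(\Gamma)$.
\end{proof}

\section{Examples}\label{sec:examples}

\subsection{Locally finite groups omitting finite groups}
Amalgams and HNN-extensions of finite groups are virtually free, so they have finite quotients into which the factors embed. Such a quotient may contain many unwanted subgroups. We remove them by passing to a cover with solvable kernel.

\begin{lemma}\label{lem:cover}
Let $E$ be an amalgamated free product of two finite groups, or an HNN-extension of a finite group. Let $E\to Q$ be an epimorphism onto a finite group which is injective on the factors, and let $k\in\bN$. Then this map factors through a finite quotient $Q'$ of $E$ such that:
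\begin{itemize}
\item the kernel of $Q'\to Q$ is solvable,
\item if $H\leq Q'$ and $|H|\leq k$, then the image of $H$ in $Q$ is conjugate into the image of a factor.
\end{itemize}
\end{lemma}
\begin{proof}
The kernel $\Phi_0$ of $E\to Q$ acts freely on the Bass--Serre tree $T$ of $E$, with finite quotient. So it is free of finite rank. Put
\[
\Phi_{n+1}=[\Phi_n,\Phi_n]\,\Phi_n^{(n+1)!},\qquad Q_n=E/\Phi_n,\qquad X_n=T/\Phi_n.
\]
Each $Q_n$ is finite, and $Q_n\to Q$ has solvable kernel. The group $Q_n$ acts on the finite connected graph $X_n$, whose fundamental group is $\Phi_n$. The map $H_1(X_{n+1};\bZ/m\bZ)\to H_1(X_n;\bZ/m\bZ)$ is zero whenever $m\leq n+1$. So the tower $(X_n)$ satisfies the hypothesis of Fact~\ref{fct:zm}.

Fix a finite group $H$. Call a homomorphism $H\to Q_n$ \emph{bad} if the induced action of $H$ on $X_0$ fixes no vertex. The sets of bad homomorphisms form an inverse system of finite sets, whose limit is empty by Fact~\ref{fct:zm}. So they are empty for all large $n$. Take $Q'=Q_n$, with $n$ large enough for all groups of order at most $k$. Since the vertex stabilisers of $X_0$ in $Q$ are the conjugates of the images of the factors, we are done.
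\end{proof}

\begin{theorem}\label{thm:omit}
Let $\cF$ be a class of nontrivial finite groups, closed under isomorphism and under quotients by solvable normal subgroups. Suppose that the solvable normal subgroups of members of $\cF$ have bounded order. Then the class $\cK_\cF$ of finite groups with no subgroup in $\cF$ is a Fra\"iss\'e class with inner EPPA, and it contains all finite solvable groups.
\end{theorem}
\begin{proof}
No member of $\cF$ is solvable, which gives the last assertion. Clearly $\cK_\cF$ is hereditary and has countably many isomorphism types.

Let $E$ be an amalgamated free product or an HNN-extension with factors in $\cK_\cF$, and choose $E\to Q$ as in Lemma~\ref{lem:cover}. Let $r$ be the bound from the hypothesis, and take $Q'$ given by the lemma for $k=r|Q|$. Suppose that some $H\leq Q'$ belongs to $\cF$. The kernel of $H\to Q$ is solvable. Hence $|H|\leq k$, and the image of $H$ in $Q$ belongs to $\cF$. But this image embeds into a factor, a contradiction.

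Thus $Q'\in\cK_\cF$, and the factors embed into $Q'$. For amalgamated free products, this gives amalgamation, and joint embedding as a special case. For HNN-extensions, it gives inner EPPA.
\end{proof}

By Fact~\ref{fct:rz}(c), the limit $\Gamma_\cF$ of $\cK_\cF$ is a countably infinite, locally finite, inner ultrahomogeneous group. If $\cF\neq\emptyset$, it omits a finite group, so it is not existentially closed among locally finite groups.

\begin{example}\label{ex:many}
Given finitely many non-solvable finite groups, let $\cF$ consist of their quotients by solvable normal subgroups. Then $\Gamma_\cF$ contains none of them.

Given a set $\Pi$ of primes greater than $5$, let $\cF=\{\PSL_2(p)\mid p\in\Pi\}$. By Dickson's theorem \cite[II.8.27]{Hup67}, the groups $\PSL_2(p)$ for primes $p>5$ do not embed into one another. So for such $p$, the group $\Gamma_\cF$ contains $\PSL_2(p)$ exactly when $p\notin\Pi$. Containing a given finite group is a first-order property, so we obtain $2^{\aleph_0}$ distinct complete theories.
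\end{example}

\begin{remark}
The groups $\Gamma_\cF$ are uniformly simple. They contain all finite dihedral groups, so each element is a product of two involutions. They also contain $(\bZ/2\bZ)\wr(\bZ/n\bZ)$ for $n\geq2$, where some involution is a product of two elements of order $n$. So each element is a product of four conjugates of any nonidentity element.
\end{remark}

\subsection{Finitely generated groups}\label{ssec:fg}

\begin{theorem}\label{thm:fg}
Let $H$ be a nontrivial countable torsion-free inner ultrahomogeneous group. Then $H$ is a proper subgroup of a torsion-free $2$-generated group $G$ such that:
\begin{enumerate}
\item each finitely generated proper subgroup of $G$ is conjugate into $H$,
\item all automorphisms of $G$ are inner.
\end{enumerate}
If $G$ does not embed into $H$, then $G$ is inner ultrahomogeneous.
\end{theorem}
\begin{proof}
A \emph{stage} is a countable torsion-free group which contains $H$, is hyperbolic relative to $H$, and has marked elements $a,b$ generating a suitable subgroup $S$. A \emph{move} is a homomorphism between stages which is the identity on $H$ and preserves $a$ and $b$. We keep the names of elements after a move. The first stage is the free product of $H$ with the free group on $a,b$.

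Let $h\in S$ be loxodromic. The following two moves keep $h$ loxodromic.

(A) \emph{Any $g$ not commensurable with $h$ can be made conjugate into $H$ by an injective move.} We may assume that $g$ is loxodromic. By Fact~\ref{fct:rh}(b), the stage is hyperbolic relative to $\{H,E(h),E(g)\}$. Form an HNN-extension conjugating $E(g)$ into $H$. By Fact~\ref{fct:rh}(c), it is hyperbolic relative to $\{H,E(h)\}$. By parts (b), (a) and (d), it is hyperbolic relative to $H$, with $h$ loxodromic and $S$ suitable.

(B) \emph{Any element can be moved into $S$.} By Fact~\ref{fct:rh}(d), $S$ is suitable relative to $\{H,E(h)\}$. Apply Fact~\ref{fct:rh}(e) for this family, and then delete $E(h)$ from the family as in (A).

Since $S$ is suitable, an element $h$ as required in (A) exists for every $g$. Note that a nonidentity element conjugate into $H$ stays nontrivial under all later moves. We use these moves to carry out three kinds of tasks.

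\emph{Task for an element $g$.} Use (A) and (B) to make $g$ conjugate into $H$ and to put it into $S$.

\emph{Task for a finite set $Y$.} If $\gen Y$ is a suitable subgroup of $S$, use Fact~\ref{fct:rh}(e) to put $a,b$ into $\gen Y$. This is a move, because afterwards $S=\gen Y$ is suitable. Otherwise do nothing.

\emph{Task for a pair $(a',b')$.} Do nothing if $\gen{a',b'}\neq S$, or if $(a',b')$ is conjugate to $(a,b)$. Otherwise, we will find a word $w$ such that, possibly after some moves, exactly one of $w(a,b)$ and $w(a',b')$ is trivial. We then apply (A) to the other one, so that this situation is permanent.

If $a\mapsto a'$, $b\mapsto b'$ does not extend to an automorphism of $S$, such a word already exists. If it does extend, Fact~\ref{fct:rh}(f) gives a word $u$ such that $h=u(a,b)$ is loxodromic and not commensurable with $h'=u(a',b')$. By (A), make $h'$ conjugate into $H$, keeping $h$ loxodromic. All nonidentity elements of $H$ are conjugate, so now $(h')^x=(h')^2$ for some $x$. By (B), put $x$ into $S=\gen{a',b'}$, still keeping $h$ loxodromic, and write $x=v(a',b')$. The word $w=u^vu^{-2}$ is trivial at $(a',b')$. It is nontrivial at $(a,b)$, since $h$ is not conjugate to its square.

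As the stages are countable, we can arrange a sequence of moves in which every element, finite set and pair from every stage has its task carried out infinitely often. Let $G$ be the direct limit. It is torsion-free and contains $H$. By the tasks for elements, $G=\gen{a,b}$ and each cyclic subgroup of $G$ is conjugate into $H$. Also $G\neq H$, since $S\not\leq H$ at every stage.

A finite subset $Y$ of $G$ lies in $S$ at all late stages. When its task is then carried out, $\gen Y$ is cyclic, or is conjugate into $H$, or becomes equal to $S$. This proves (1). If $\alpha\in\Aut(G)$, then $a'=\alpha(a)$ and $b'=\alpha(b)$ generate $S$ at all late stages. In $G$, the pairs $(a,b)$ and $(a',b')$ satisfy the same relations. So when the task for $(a',b')$ is then carried out, the two pairs must already be conjugate. This proves (2).

Finally, suppose that $G$ does not embed into $H$. Two isomorphic finitely generated subgroups of $G$ are then either both equal to $G$ or both conjugate into $H$. An isomorphism between them is induced by conjugation: by (2) in the first case, and by the inner ultrahomogeneity of $H$ in the second.
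\end{proof}

\begin{example}\label{ex:fg}
Let $H_0$ be a countable torsion-free group. There are uncountably many finitely generated torsion-free groups \cite[Corollary 1.3]{Osi10}. So Fact~\ref{fct:rz}(d) gives a chain $H_0\leq H_1\leq\cdots$ in which each $H_{n+1}$ is countable, torsion-free, inner ultrahomogeneous and not embeddable into $H_n$. The union $H$ is inner ultrahomogeneous, and no finitely generated subgroup of $H$ contains a copy of $H$. Hence the group $\Gamma\geq H$ given by Theorem~\ref{thm:fg} does not embed into $H$, and is inner ultrahomogeneous.

All nonidentity elements of $\Gamma$ are conjugate, so its centre is trivial and $\Aut(\Gamma)\cong\Gamma$. Since $\Gamma$ is finitely generated, $\Aut(\Gamma)$ is discrete. A nontrivial discrete group has no comeagre conjugacy class, so $\Gamma$ has no generic automorphism.
\end{example}

\begin{example}\label{ex:double}
Let $\Gamma$ and $H$ be as in Example~\ref{ex:fg}. Every embedding $\Gamma\to\Gamma$ is onto, as its image is finitely generated and not conjugate into $H$. Apply Theorem~\ref{thm:fg} once more, to $\Gamma$, obtaining $\Gamma'>\Gamma$. Then $\Gamma'$ does not embed into $\Gamma$, so it is inner ultrahomogeneous, again with trivial centre.

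Suppose $1\neq g\in\Gamma'$ centralises $\Gamma$. Then $\gen{\Gamma,g}$ has nontrivial centre, so it lies strictly between $\Gamma$ and $\Gamma'$. It is therefore conjugate into $\Gamma$, which gives a non-surjective embedding $\Gamma\to\Gamma$. This contradiction shows that in $\Gamma'$ we have $C(\Gamma)=1$, and so $C^2(\Gamma)=\Gamma'\neq\Gamma$.
\end{example}

\subsection{An example with an abelian normal subgroup}
Fix a prime $p$. Let $\mathcal C$ be the class of countable groups whose elements of finite order form an elementary abelian $p$-subgroup.

\begin{lemma}\label{lem:abelian}
If $G\in\mathcal C$ and $\varphi$ is an isomorphism between subgroups of $G$, then $\varphi$ is induced by conjugation in some member of $\mathcal C$ containing $G$.
\end{lemma}
\begin{proof}
Let $T$ be the torsion subgroup of $G$. Then $\varphi$ induces an isomorphism $\bar\varphi$ between subgroups of the torsion-free group $\bar G=G/T$. Let $N$ be the kernel of the natural map from $E=G*_\varphi$ onto the torsion-free group $\bar G*_{\bar\varphi}$.

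The group $N$ acts on the Bass--Serre tree of $E$. The vertex stabilisers are the conjugates of $T$, and the quotient is the Bass--Serre tree of $\bar G*_{\bar\varphi}$. So $N$ is the fundamental group of a tree of elementary abelian $p$-groups. In particular, $N/[N,N]$ is an elementary abelian $p$-group. Each homomorphism $T\to\bZ/p\bZ$ extends to $N$, one vertex at a time, so $G\cap[N,N]=T\cap[N,N]=1$. Thus $E/[N,N]$ is as required.
\end{proof}

\begin{example}\label{ex:abelian}
The class $\mathcal C$ is closed under unions of countable chains. Starting with $(\bZ/p\bZ)^2$ and applying Lemma~\ref{lem:abelian} countably many times, we obtain an inner ultrahomogeneous $\Gamma\in\mathcal C$. It is infinite by Theorem~\ref{thm:exp}, and its torsion subgroup is a nontrivial abelian normal subgroup. Every nonidentity element shares its order with another element, so the centre of $\Gamma$ is trivial.
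\end{example}

\subsection{Other torsion groups?}
Local finiteness is used throughout the proof of Theorem~\ref{thm:simple}, and all the torsion examples above are locally finite.

\begin{question}
Is every torsion inner ultrahomogeneous group locally finite? If not, is every infinite one simple?
\end{question}

Finally, a finite group embeds into all infinite locally finite inner ultrahomogeneous groups if it is abelian (Theorem~\ref{thm:exp} and Fact~\ref{fct:rz}(a)), and only if it is solvable (Example~\ref{ex:many}).

\begin{question}
Exactly which finite groups have this property?
\end{question}

\end{document}
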